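\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defin}[1]{\textbf{\emph{#1}}}
\newcommand{\Fr}{\mathbb{F}}
\newcommand{\Test}{\mathcal{T}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\post}{\mathrm{Post}}
\newcommand{\Allow}{\mathrm{Allow}}

\title{Playing Against a Less Informed Opponent\\ in a Game With Nature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study games between Éloïse, Abélard and Nature in which both antagonistic players have imperfect information. We use the topological semantics of Carayol and Serre, where a strategy is good if it loses only a meager set of plays. We solve, for all $\omega$-regular conditions, the case where Éloïse is at least as well informed as her opponent and may randomise. These games are determined, and they are decidable even on collapsible pushdown arenas with a public stack. On finite arenas the problem is \textsc{2ExpTime}-complete, finite memory suffices for both players, and the answer coincides with almost-sure winning between finite-memory players. Randomisation is essential: for pure strategies the problem is undecidable, even if Éloïse is perfectly informed.
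\end{abstract}

\section{Introduction}

A program has to cope with two kinds of events that it does not control: the deliberate moves of its environment, and accidents. This is modelled by a game between Éloïse (the program), Abélard (the environment) and Nature. Éloïse must resist every strategy of Abélard, but she may neglect a small set of behaviours of Nature. In many systems neither antagonist sees the whole state. The environment, in particular, cannot read the private variables of the program.

If ``small'' means ``of probability zero'', such games are well understood up to Büchi conditions. On finite arenas, almost-sure winning is then \textsc{2ExpTime}-complete~\cite{BGG17,GS09}, and either Éloïse wins almost surely or Abélard can win with positive probability~\cite{BGG17}. Decidability is lost for co-Büchi conditions, even with a single blind player~\cite{BGB12}. It is also lost on pushdown arenas, even for reachability with perfect information~\cite{EY05}.

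Two remedies have been proposed.
\begin{itemize}
\item \emph{Restrict the players to finite memory.} Parity conditions then become decidable when Abélard is absent~\cite{CCT13}, perfectly informed~\cite{NV13,CDNV14}, or better informed than Éloïse~\cite{CD14}. For the opposite order of information, Chatterjee and Doyen~\cite{CD14} only handle safety and reachability, with a perfectly informed Éloïse who uses pure strategies. She already needs non-elementary memory there.
\item \emph{Change the meaning of ``small''.} Carayol and Serre~\cite{CS20} call a strategy \emph{topologically good} if it loses a meager set of plays against every strategy of Abélard. This agrees with almost-sure winning on finite perfect-information arenas (see also~\cite{VV12,ACV10,OTV18}), and remains decidable on pushdown arenas. With imperfect information, their topological results assume that Abélard does not play. They ask whether this assumption can be removed, and they leave aside all games where he is imperfectly informed.
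\end{itemize}

The case of a less informed Abélard resists the usual tools. Tree automata can handle a quantification ``there is a strategy such that, for all strategies'' when the inner player sees \emph{more} than the outer one. Here he sees less. To our knowledge, no algorithm going beyond Büchi conditions was known for this class of games under either remedy.

In this paper we solve it under both. Assume that Éloïse learns everything Abélard learns, and that the players may randomise privately. For all parity conditions, and more generally Streett conditions, we prove the following.
\begin{enumerate}
\item The game is determined: either Éloïse has a topologically-good strategy, or one strategy of Abélard defeats all of hers (Theorem~\ref{thm:main}).
\item The winner is definable in monadic second-order logic. It can therefore be computed on pushdown and collapsible pushdown arenas with a public stack (Corollary~\ref{cor:cpda}).
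\item On finite arenas the problem is \textsc{2ExpTime}-complete, so it is no harder than for reachability. The winner needs at most doubly exponential memory. Éloïse is the winner exactly when she wins almost surely in the finite-memory sense (Theorem~\ref{thm:finite}).
\end{enumerate}
We also show that randomisation cannot be dispensed with. For pure strategies, which are those of~\cite{CS20,CD14}, co-Büchi games are undecidable even when Éloïse is perfectly informed (Theorem~\ref{thm:pure}).

The proof uses secret \emph{promises}: Éloïse guesses the current state and resolves to avoid a bad set from it. Promises of this kind, and the iterated elimination of the beliefs that they make dangerous for the opponent, come from the work of Bertrand, Genest and Gimbert on Büchi games~\cite{BGG17}. Related bookkeeping appears in~\cite{CCT13}. In a Büchi game one promise is enough. Beyond Büchi, Éloïse must go on winning from the states that she did not guess, and this calls for new promises while the old ones are still in force. Our main observation is that promises can be organised as a stack of polynomial height.

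Section~\ref{sec:prelim} recalls some topology and Section~\ref{sec:defs} defines the games. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:cons} draws its consequences. Section~\ref{sec:pure} deals with pure strategies, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

A \defin{tree} is a non-empty prefix-closed set of words over a countable alphabet, in which every node has a son. Each node is a descendant of itself. The \defin{cone} of a node is the set of infinite branches through it. A set of branches is \defin{nowhere dense} if every node has a descendant whose cone avoids the set. It is \defin{meager} if it is a countable union of nowhere dense sets. By Baire's theorem, no cone is meager. For monadic second-order logic (MSO) and its equivalence with tree automata, we refer to~\cite{Tho97}.

The following criterion is folklore; compare~\cite{Gra08,CS20}.

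\begin{lemma}\label{lem:crit}
Let $R$ and $G$ be sets of nodes of a tree. Call a node \defin{settled} if it belongs to $G$ or has no strict descendant in $R$. The set $L$ of branches that meet $R$ infinitely often and $G$ finitely often is meager if and only if every node has a settled descendant.
\end{lemma}

\begin{proof}
Let $L_n$ consist of the branches of $L$ with no node of $G$ at depth $n$ or more. If every node has a settled descendant, then it has one at depth at least $n$, and the cone of that descendant avoids $L_n$. Hence $L=\bigcup_n L_n$ is meager.

Now assume that $u$ has no settled descendant. Then no branch meets $G$ below $u$. For each $n$, the branches through $u$ with no node of $R$ at depth $n$ or more form a nowhere dense set. So $L$ contains the cone of $u$ up to a meager set, and $L$ is not meager.
\end{proof}

\section{Games With Nature and Signals: Main Definitions and Concepts}\label{sec:defs}

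\subsection{Arenas and Games}

We use games with signals as in~\cite{BGG17}, extended with a possibly infinite public component. An \defin{arena} is given by the following data.
\begin{itemize}
\item A finite set $Q$ of \emph{hidden states} and a countable set $P$ of \emph{public states}. The \emph{vertices} are the pairs in $P\times Q$.
\item Finite sets $A,B$ of \emph{actions} and $C,D$ of \emph{signals}, for Éloïse and Abélard respectively. A signal records the action of its recipient: $c\in C$ determines $a(c)\in A$, and $d\in D$ determines $b(d)\in B$.
\item For each $p\in P$, a successor $p\cdot d\in P$ for every $d\in D$, and a set $\Delta(p)\subseteq Q\times C\times D\times Q$ of \emph{transitions}.
\end{itemize}
A round starts in a vertex $(p,q)$. The players choose actions $a$ and $b$ simultaneously. Nature then picks $(q,c,d,q')\in\Delta(p)$ with $a(c)=a$ and $b(d)=b$; we assume that such a transition always exists. Éloïse receives $c$, Abélard receives $d$, and the next vertex is $(p\cdot d,q')$.

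Éloïse is \defin{better informed} if there is a map $c\mapsto d(c)$ such that $d=d(c)$ in every transition. She then learns the action $b(c):=b(d(c))$ of Abélard after each round. This covers a perfectly informed Éloïse, a blind Abélard whose actions she observes, and games where both players get the same information. For $J\subseteq Q$ we write
$$\post_p(J,c)=\{q'\mid (q,c,d(c),q')\in\Delta(p)\text{ for some }q\in J\}.$$

A \defin{game} is an arena with an initial vertex $v_0=(p_0,q_0)$ and a \defin{Streett condition}, that is, a non-empty finite family $(R_i,G_i)_{i\in I}$ of pairs of sets of vertices. Éloïse loses a play if, for some $i$, it visits $R_i$ infinitely often and $G_i$ finitely often. These sets need not be observable. A parity condition is the special case with one pair for each odd colour $i$, where $R_i$ holds the vertices of colour $i$ and $G_i$ those of smaller colour. Any $\omega$-regular condition is captured by adding a deterministic parity automaton to the hidden state.

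The \emph{label} of $p$ consists of $\Delta(p)$ and of the sets $\{q\mid (p,q)\in R_i\}$ and $\{q\mid (p,q)\in G_i\}$. There are finitely many labels. The \defin{public tree} is $D^*$, where the node $w$ carries the label of $p_0\cdot w$. A game is \defin{finite} if $P$ is a singleton; any finite $P$ can be moved into $Q$.

\subsection{Strategies}

A \defin{strategy} $\sigma$ of Éloïse has a countable set of memory states, one of which is initial. For each memory state $m$ it has a non-empty countable set $\sigma(m)$ of \defin{moves}. A move is a pair $(a,f)$, where $a\in A$ and $f$ maps each signal $c$ with $a(c)=a$ to the next memory state. The choice of a move in $\sigma(m)$ stands for a private coin toss. We write $\sigma[m]$ for $\sigma$ started in $m$.

A strategy is \defin{pure} if each $\sigma(m)$ is a singleton. It is \defin{behavioural} if distinct moves in $\sigma(m)$ always have distinct actions, so that the memory is a function of the signals received. In general the memory may be updated at random, as in~\cite{BGG17,CDH10}. Strategies $\tau$ of Abélard are defined in the same way, with $B$ and $D$.

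The \defin{outcome tree} $T(v,\sigma,\tau)$ consists of the finite sequences of rounds that start in $v$. Each round lists a move of $\sigma$, a move of $\tau$ and a matching transition. Every node thus has a vertex and two memory states. The \defin{view} of a node is the sequence of moves and signals of Abélard. It determines his memory state.

\subsection{The Topological Setting}

\begin{definition}
A strategy $\sigma$ of Éloïse is \defin{topologically good} if, for every $\tau$, the branches of $T(v_0,\sigma,\tau)$ that she loses form a meager set. A strategy $\tau$ of Abélard is \defin{spoiling} if, for every $\sigma$, they form a non-meager set.
\end{definition}

For pure strategies, the first notion is that of~\cite{CS20}. The probabilistic setting is obtained by giving positive probabilities to all transitions and moves.

A node is \defin{$i$-settled} if its vertex is in $G_i$, or if none of its strict descendants has its vertex in $R_i$. A pair $(v,m)$ is \emph{accessible} for $\sigma$ if, for some $\tau$, a node of $T(v_0,\sigma,\tau)$ has vertex $v$ and memory state $m$ for Éloïse.

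\begin{lemma}\label{lem:restart}
\begin{enumerate}
\item A strategy $\sigma$ is topologically good if and only if $T(v,\sigma[m],\tau)$ contains an $i$-settled node for every accessible $(v,m)$, every $i\in I$ and every $\tau$.
\item If the game is finite and $\sigma,\tau$ have finite memory, then the set of losing branches of $T(v_0,\sigma,\tau)$ is meager if and only if it has probability $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subtree at a node with vertex $v$ and memory states $m,n$ is $T(v,\sigma[m],\tau[n])$. Conversely, every tree $T(v,\sigma[m],\tau)$ with $(v,m)$ accessible occurs as such a subtree. Indeed, Abélard can first play a finite sequence of actions that may lead to $(v,m)$, ignoring his signals, and then start $\tau$. Now apply Lemma~\ref{lem:crit} to each pair $(R_i,G_i)$.

(2) The tree is the unfolding of a finite Markov chain. Both properties say that, for each $i$, every reachable bottom component meets $G_i$ or avoids $R_i$.
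\end{proof}

\begin{example}\label{ex}
Consider the following variant of the hide-or-run game~\cite{AHK07}, in which both players see all past actions. In each round Éloïse \emph{hides} or \emph{guards}, and Abélard \emph{waits} or \emph{strikes}. If she guards against a strike, she wins for good. She gets a penalty if she guards while he waits, or hides while he strikes. Her goal is to get finitely many penalties.

No behavioural strategy is topologically good. If Abélard strikes exactly when she is sure to hide, then he never meets a guard and a penalty is possible in every round.

Private memory changes the outcome. When Éloïse is \emph{free}, let her either play any action, or secretly promise to hide until the next strike. After that strike she is free again. Start from a node where she is free. If Abélard may ever strike, then he may meet a guard. If he never strikes, then her promise avoids all further penalties. From a node where she is bound by her promise, either he never strikes or she may become free. By Lemma~\ref{lem:restart}, this strategy is topologically good.
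\end{example}

\section{Games With a Better Informed Éloïse: Decision Problems}\label{sec:main}

Fix a game in which Éloïse is better informed. We want to characterise when she has a topologically-good strategy.

By Lemma~\ref{lem:restart}, she must always be able to reach an $i$-settled node. If she cannot reach $G_i$, she has to guess the hidden state and promise that $R_i$ will not be visited from it. As in Example~\ref{ex}, the promise only has to hold against the actions that Abélard dares to play, and these depend on the other promises that he fears. While she keeps a promise she may have to make new ones.

Two facts keep this under control. First, when a promise lapses she may drop all the later ones, because reaching such a moment is already as good as reaching a settled node. She must of course notice that moment, and this is why she has to be better informed. Second, a new promise is only needed for a pair $(q,i)$ that no pending promise covers. So at most $|Q||I|$ promises are nested.

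\subsection{Frames}

A frame describes the situation of Éloïse under a given stack of promises. The symbol $\out$ signals that one of them has lapsed.

\begin{definition}
A \defin{frame} $\Fr$ consists of the following.
\begin{itemize}
\item A countable set $\Pi$ of \emph{common states}. Each $\pi\in\Pi$ has successors $\pi\cdot d$ and a public state $p(\pi)$, with $p(\pi\cdot d)=p(\pi)\cdot d$.
\item A finite set $H$ and a set $X\subseteq\Pi\times H$ of \emph{positions}. For $x=(\pi,\eta)$ we write $p(x)=p(\pi)$.
\item For each position $x=(\pi,\eta)$, a non-empty set $S(x)\subseteq Q$ of \emph{possible states}, a set $K(x)\subseteq Q\times I$ of \emph{covered pairs}, and a set $\Allow(x)\subseteq A$.
\item For each such $x$ and each $c\in C$, a successor $x\cdot c$. It is either $\out$ or a position with common state $\pi\cdot d(c)$.
\end{itemize}
Whenever $x\cdot c\neq\out$, we require:
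\begin{description}
\item[(F1)] $S(x\cdot c)=\post_{p(x)}(S(x),c)$;
\item[(F2)] if $a(c)\in\Allow(x)$, $(q,i)\in K(x)$ and $q'\in\post_{p(x)}(\{q\},c)$, then $(p(x\cdot c),q')\notin R_i$ and $(q',i)\in K(x\cdot c)$.
\end{description}
The \defin{height} of $\Fr$ is $|Q||I|+1-\min_x|K(x)|$, and is $0$ if $X$ is empty.
\end{definition}

For $q\in S(x)$, we write $T(x,q,\sigma,\tau)$ for $T((p(x),q),\sigma,\tau)$. A node of this tree in which Éloïse has received $c_1,\dots,c_n$ has \emph{position} $x\cdot c_1\cdots c_n$, where $\out\cdot c=\out$. The node is an \defin{exit} if its position is $\out$. Otherwise, by (F1), its hidden state is possible at its position. A node is \defin{$i$-good} if it is an exit or is $i$-settled.

Let $\sigma$ have initial memory state $m_0$. The pairs \emph{reachable} from $x$ under $\sigma$ are $(x,m_0)$ and, inductively, all $(x'\cdot c,f(c))$ such that $(x',m)$ is reachable, $(a,f)\in\sigma(m)$, $a(c)=a$ and $x'\cdot c\neq\out$. We say that $\sigma$ \defin{respects} $\Fr$ from $x$ if, for every reachable $(x',m)$, all moves in $\sigma(m)$ have their action in $\Allow(x')$.

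\begin{definition}
Let $\Test$ be a set of strategies of Abélard. A strategy $\sigma$ \defin{$\Test$-wins} from $x$ if it respects $\Fr$ from $x$ and if $T(x',q,\sigma[m],\tau)$ contains an $i$-good node for all reachable $(x',m)$, all $q\in S(x')$, all $i\in I$ and all $\tau\in\Test$. We write $W_\Test(\Fr)$ for the set of positions from which some strategy $\Test$-wins. When $\Test$ contains all strategies, we simply say \defin{wins} and write $W(\Fr)$. We call $\Test$ a \defin{test set} for $\Fr$ if $W_\Test(\Fr)=W(\Fr)$.
\end{definition}

If $\sigma$ $\Test$-wins from $x$ and $(x',m)$ is reachable, then $\sigma[m]$ $\Test$-wins from $x'$. Any superset of a test set is a test set.

\begin{lemma}\label{lem:covered}
If $\sigma$ respects $\Fr$ from $x$, $q\in S(x)$ and $(q,i)\in K(x)$, then $T(x,q,\sigma,\tau)$ contains an $i$-good node for every $\tau$.
\end{lemma}

\begin{proof}
If the tree has no exit, then its root is $i$-settled by (F2).
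\end{proof}

The \defin{initial frame} $\Fr_0$ is the usual subset construction. It has $\Pi=P$, and its positions are the pairs $x=(p,S)$ with $\emptyset\neq S\subseteq Q$. We set $S(x)=S$, $K(x)=\emptyset$ and $\Allow(x)=A$. The successor $x\cdot c$ is $(p\cdot d(c),\post_p(S,c))$, or $\out$ if the second component is empty. No exit ever occurs in an outcome tree of $\Fr_0$.

Let $x_0=(p_0,\{q_0\})$. The accessible pairs for $\sigma$ are exactly the pairs $((p(x),q),m)$ with $(x,m)$ reachable from $x_0$ and $q\in S(x)$. By Lemma~\ref{lem:restart}, $\sigma$ is topologically good if and only if it wins $\Fr_0$ from $x_0$.

\subsection{Making a Promise}

Fix a frame $\Fr$, a set $Z\subseteq X$ and an index $i\in I$. One should think of $Z$ as a candidate for $W(\Fr)$. An action $a$ is \defin{$Z$-safe} at $x$ if $x\in Z$, $a\in\Allow(x)$, and $x\cdot c\in Z\cup\{\out\}$ for every $c$ with $a(c)=a$.

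We first describe what Abélard knows when Éloïse may play any $Z$-safe action. A \defin{belief} is an element $\beta=(\pi,U)$ of $\Pi'=\Pi\times 2^{H\times Q}$. We write $(x,q)\in\beta$ if $x=(\pi,\eta)$ is a position, $q\in S(x)$ and $(\eta,q)\in U$. The belief that lists only $(x,q)$ is denoted by $\beta_{x,q}$.

A \defin{step} from $\beta$ is a tuple $(x,q,c,q')$ such that $(x,q)\in\beta$, the action $a(c)$ is $Z$-safe at $x$, and $q'\in\post_{p(x)}(\{q\},c)$. The belief $\beta\cdot d$ has common state $\pi\cdot d$. It lists the pairs $(x\cdot c,q')$ given by the steps from $\beta$ with $d(c)=d$ and $x\cdot c\neq\out$.

Let $F\subseteq\Pi'$ be a set of beliefs that Abélard wants to avoid. An action $b$ is \defin{$F$-risky} at $\beta$ if some step $(x,q,c,q')$ from $\beta$ has $b(c)=b$ and satisfies $x\cdot c=\out$ or $\beta\cdot d(c)\in F$.

In the next frame, Éloïse promises to keep a set $J$ of states away from $R_i$ for as long as Abélard takes no risk.

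\begin{definition}
The frame $\Fr[Z,i,F]$ has common states $\Pi'$, with $p((\pi,U))=p(\pi)$, and its finite component is $H\times 2^Q$. Its positions are written $y=(\beta,x,J)$, where $x\in Z$ has the same common state as $\beta$, $J\subseteq S(x)$, and $J\times\{i\}\not\subseteq K(x)$. We set
$$S(y)=S(x),\qquad K(y)=K(x)\cup(J\times\{i\}).$$
Given $c\in C$, let $J'=\post_{p(x)}(J,c)$. We set $y\cdot c=\out$ in the following three cases:
\begin{description}
\item[(E1)] $x\cdot c\notin Z$, which for a $Z$-safe action means that $x\cdot c=\out$;
\item[(E2)] $b(c)$ is $F$-risky at $\beta$;
\item[(E3)] $x\cdot c\in Z$ and $J'\times\{i\}\subseteq K(x\cdot c)$.
\end{description}
Otherwise $y\cdot c=(\beta\cdot d(c),x\cdot c,J')$. An action $a$ belongs to $\Allow(y)$ if it is $Z$-safe at $x$ and if, for every $c$ with $a(c)=a$ and $y\cdot c\neq\out$, no $q'\in J'$ satisfies $(p(x\cdot c),q')\in R_i$.
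\end{definition}

Condition (F1) is inherited from $\Fr$. Condition (F2) is inherited for the pairs in $K(x)$, and holds for those in $J\times\{i\}$ by the definition of $\Allow(y)$. Since $K(y)$ strictly contains $K(x)$, the height of $\Fr[Z,i,F]$ is smaller than that of $\Fr$, provided $X\neq\emptyset$.

A belief $\beta$ is \defin{$F$-lost} if there is $(x,q)\in\beta$ with $x\in Z$ such that one of the following holds:
\begin{description}
\item[(L1)] $(p(x),q)\in G_i$ or $(q,i)\in K(x)$;
\item[(L2)] $(\beta,x,\{q\})\in W(\Fr[Z,i,F])$.
\end{description}
The set $F$ is \defin{$(Z,i)$-closed} if it contains every $F$-lost belief. Let $F_0=\emptyset$, obtain $F_{\alpha+1}$ by adding to $F_\alpha$ all $F_\alpha$-lost beliefs, and take unions at limit ordinals. As $\Pi'$ is countable, this sequence stops at a countable ordinal. Its last term $F_\infty(Z,i)$ is $(Z,i)$-closed.

Finally, a position $x$ \defin{passes} $Z$ if it has a $Z$-safe action and if $\beta_{x,q}\in F_\infty(Z,i)$ for all $q\in S(x)$ and all $i\in I$.

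\subsection{Building a Strategy for Éloïse}

\begin{lemma}\label{lem:sound}
If every position of $Z$ passes $Z$, then $Z\subseteq W(\Fr)$.
\end{lemma}

\begin{proof}
Consider the triples $\iota=(i,\alpha,y)$, where $F_\alpha$ is a term of the sequence defining $F_\infty(Z,i)$ and $y\in W(\Fr[Z,i,F_\alpha])$. There are countably many of them. For each one, fix a strategy $\sigma_\iota$ that wins $\Fr[Z,i,F_\alpha]$ from $y$, and let $m_\iota$ be its initial memory state.

We define a strategy $\sigma$ with three kinds of memory states.
\begin{itemize}
\item A \emph{bound} state is a triple $(\iota,y',m)$, where $(y',m)$ is reachable under $\sigma_\iota$ from the position named in $\iota$. Write $y'=(\beta,x,J)$. For each $(a,f)\in\sigma_\iota(m)$, this state has the move $(a,g)$, where $g(c)=(\iota,y'\cdot c,f(c))$ if $y'\cdot c\neq\out$, and $g(c)=x\cdot c$ otherwise. As $a$ is $Z$-safe at $x$, we have $x\cdot c\in Z\cup\{\out\}$.
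\item A \emph{free} state is a position $x\in Z$. It has the \emph{plain} move $(a,c\mapsto x\cdot c)$ for each $Z$-safe action $a$. It also has all the moves of the bound states $(\iota,y,m_\iota)$, where $\iota=(i,\alpha,y)$ and the middle component of $y$ is $x$.
\item The state $\out$ has one arbitrary move, which loops.
\end{itemize}
When $\sigma$ is started in a free state $x$, its memory always records the current position in $\Fr$, and it plays only $Z$-safe actions until an exit. So it respects $\Fr$ from $x$. It remains to find an $i$-good node in $T=T(x,q,\sigma[m],\tau)$, for every $i$, every $\tau$, every memory state $m$ recording a position $x$, and every $q\in S(x)$.

\medskip\noindent\emph{First assume that $m$ is free.} Suppose that $T$ has no $i$-good node. In particular it has no exit. A node is \emph{plain} if all the moves of Éloïse in it are plain. The \emph{belief} of a node is $\beta_{x,q}\cdot d_1\cdots d_n$, where $d_1,\dots,d_n$ are the signals of Abélard. Plain moves are available for exactly the $Z$-safe actions. So an induction on the depth gives:
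\begin{quote}
$(*)$ If a plain node $u$ has belief $\beta$, then $(x',q')\in\beta$ if and only if some plain node with the same view as $u$ has position $x'$ and hidden state $q'$.
\end{quote}
The belief of the root is in $F_\infty(Z,i)$. Let $\alpha$ be the least ordinal such that the belief of some plain node is in $F_{\alpha+1}$. Then no plain node has its belief in $F_\alpha$. We deduce:
\begin{quote}
$(**)$ At a plain node with belief $\beta$, no move of $\tau$ has an action that is $F_\alpha$-risky at $\beta$.
\end{quote}
Indeed, take a step that witnesses the risk. By $(*)$ it starts from a plain node with the same view, where the same move of $\tau$ is available. That node would have a plain son which is an exit or has its belief in $F_\alpha$.

Take a plain node whose belief $\beta$ is in $F_{\alpha+1}$. This belief is $F_\alpha$-lost because of some pair $(x',q')\in\beta$. By $(*)$ there is a plain node $u$ with belief $\beta$, position $x'$ and hidden state $q'$. Case (L1) is impossible, since $u$ would be $i$-settled or would have an $i$-good descendant by Lemma~\ref{lem:covered}. So $y=(\beta,x',\{q'\})$ is in $W(\Fr[Z,i,F_\alpha])$. Let $\iota=(i,\alpha,y)$, and let $z$ be a son of $u$ in which Éloïse plays a move of $(\iota,y,m_\iota)$.

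Follow any path from $u$ through $z$. As long as the position in $\Fr[Z,i,F_\alpha]$ is not $\out$, Éloïse keeps simulating $\sigma_\iota$. That position is then some $(\beta'',x'',J)$, where $\beta''$ is the belief of the current node and $J$ contains its hidden state. We check that it never becomes $\out$.
\begin{itemize}
\item Case (E1) would give an exit of $T$.
\item For (E2), replace each move of Éloïse on the path by the plain move with the same action. This gives a plain node with the same view as the current node. By $(**)$, the next action of Abélard is not $F_\alpha$-risky.
\item Case (E3) would give a node whose hidden state, paired with $i$, is covered in $\Fr$. By Lemma~\ref{lem:covered} this node has an $i$-good descendant.
\end{itemize}
Since $\sigma_\iota$ plays only allowed actions, the path never visits $R_i$ after $u$. Hence $z$ is $i$-settled, a contradiction.

\medskip\noindent\emph{Now assume that $m=(\iota,y',m')$ is bound.} The index in $\iota$ may differ from $i$. The tree $T'=T(y',q,\sigma_\iota[m'],\tau)$ contains a node that is $i$-good in the frame of $\sigma_\iota$, and $\sigma$ simulates $\sigma_\iota$ up to the first exits of $T'$.

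If $T'$ has an exit, then $T$ has a node that is an exit of $\Fr$ or has a free memory state. In the latter case we conclude by the first part of the proof. If $T'$ has no exit, then it has an $i$-settled node, and the simulation goes on forever. The trees $T$ and $T'$, labelled by vertices, are then bisimilar. So $T$ has an $i$-settled node too.
\end{proof}

\subsection{Building Strategies for Abélard}

Given $Z$, $i$ and $F$, we define the \defin{cautious strategies} $\tau_\beta$ of Abélard, for $\beta\in\Pi'$. Their memory states are the beliefs, and $\tau_\beta$ starts in $\beta$. In a memory state $\beta'$, the moves are the pairs $(b,d\mapsto\beta'\cdot d)$ where $b$ is not $F$-risky at $\beta'$. If all actions are $F$-risky, then $b$ is arbitrary.

\begin{lemma}\label{lem:complete}
Let $\Test$ be a set of strategies of Abélard, let $Z\supseteq W_\Test(\Fr)$ and let $x\in W_\Test(\Fr)$. Then $x$ has a $Z$-safe action.

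Moreover, let $F$ be $(Z,i)$-closed. Assume that $\Test$ contains the cautious strategies for $Z,i,F$ and is a test set for $\Fr[Z,i,F]$. Then $\beta_{x,q}\in F$ for every $q\in S(x)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a strategy that $\Test$-wins from $x$. All positions reachable under $\sigma$ are in $W_\Test(\Fr)\subseteq Z$. So at every reachable pair $\sigma$ plays only $Z$-safe actions, which proves the first claim.

Suppose that $\beta_{x,q}\notin F$, and let $T=T(x,q,\sigma,\tau_{\beta_{x,q}})$. We show by induction on the depth that no node of $T$ is an exit, and that the position $x'$, the hidden state $q'$ and the memory state $\beta$ of Abélard always satisfy
$$(x',q')\in\beta\quad\text{and}\quad\beta\notin F.$$
This holds at the root. Assume that it holds at some node. As $F$ is closed, $\beta$ is not $F$-lost. Hence the vertex of the node is not in $G_i$, and $y=(\beta,x',\{q'\})$ is a position of $\Fr[Z,i,F]$ that is not in $W(\Fr[Z,i,F])$.

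If all actions were $F$-risky at $\beta$, then $y\cdot c$ would be $\out$ for every $c$. Playing any $Z$-safe action would then win from $y$. So some action is not $F$-risky, and Abélard plays only such actions at this node. Every son is obtained by a step from $\beta$ in which his action is not $F$-risky. Therefore the son is not an exit and satisfies the invariant.

Thus $T$ has no exit and no vertex in $G_i$. Since $\tau_{\beta_{x,q}}\in\Test$, it has an $i$-good node $u$, and no strict descendant of $u$ can have its vertex in $R_i$. Let $x'$, $q'$, $m$ and $\beta$ be the position, the hidden state and the two memory states at $u$, and let $y=(\beta,x',\{q'\})$. We claim that $\sigma[m]$ $\Test$-wins $\Fr[Z,i,F]$ from $y$.

Let $(y'',m'')$ be reachable from $y$ under $\sigma[m]$, and write $y''=(\beta'',x'',J)$. Then $(x'',m'')$ is reachable in $\Fr$. We have $S(y'')=S(x'')$, and by (E1) an exit for $\Fr$ is also an exit for $\Fr[Z,i,F]$. So the required good nodes exist, because $\sigma$ $\Test$-wins $\Fr$.

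It remains to check that the action $a$ of any move in $\sigma(m'')$ is allowed at $y''$. We know that it is $Z$-safe at $x''$. By (E2), none of the actions of Abélard on the way from $y$ to $y''$ was $F$-risky, so the cautious strategy may play all of them. Hence each state of $J$ is the hidden state of a descendant of $u$ that has position $x''$ and memory states $m''$ and $\beta''$. Let $c$ satisfy $a(c)=a$ and $y''\cdot c\neq\out$. Then $b(c)$ is not $F$-risky at $\beta''$. So for each $q''\in\post_{p(x'')}(J,c)$, the vertex $(p(x''\cdot c),q'')$ occurs at a strict descendant of $u$, and it is not in $R_i$. This shows that $a\in\Allow(y'')$ and proves the claim.

Since $\Test$ is a test set, $y\in W(\Fr[Z,i,F])$. Hence $\beta$ is $F$-lost and belongs to $F$, which contradicts the invariant.
\end{proof}

\subsection{Determinacy and Definability}

Let $Z_0=X$, let $Z_{\gamma+1}$ be the set of positions that pass $Z_\gamma$, and take intersections at limit ordinals. A position with a $Z_\gamma$-safe action belongs to $Z_\gamma$. So this sequence decreases, and it stops at a countable ordinal on a set $Z_\infty$.

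\begin{proposition}\label{prop:frames}
Every frame $\Fr$ has the following properties.
\begin{enumerate}
\item $W(\Fr)=Z_\infty$, and $\Fr$ has a countable test set.
\item $W(\Fr)$ is the union of the sets $Z\subseteq X$ such that every $x\in Z$ has a $Z$-safe action and, for all $q\in S(x)$ and $i\in I$, the belief $\beta_{x,q}$ belongs to every $(Z,i)$-closed set.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use induction on the height; the claim is trivial if $X=\emptyset$. For each term $Z_\gamma$ and each $i$, let $F=F_\infty(Z_\gamma,i)$. Put into $\Test$ the cautious strategies for $Z_\gamma,i,F$, together with a countable test set for $\Fr[Z_\gamma,i,F]$. The set $\Test$ is countable. By Lemma~\ref{lem:complete} and induction on $\gamma$, we have $W_\Test(\Fr)\subseteq Z_\gamma$ for all $\gamma$. With Lemma~\ref{lem:sound} this gives
$$W_\Test(\Fr)\subseteq Z_\infty\subseteq W(\Fr)\subseteq W_\Test(\Fr).$$

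(2) Each such set $Z$ is included in $W(\Fr)$ by Lemma~\ref{lem:sound}, because $F_\infty(Z,i)$ is closed. The set $W(\Fr)$ is one of them by Lemma~\ref{lem:complete}, applied to the set of all strategies.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
In a Streett game where Éloïse is better informed, either she has a topologically-good strategy or Abélard has a spoiling strategy.

Moreover, from the finite components of the game one can compute an MSO sentence that holds in the public tree if and only if Éloïse has a topologically-good strategy.
\end{theorem}

\begin{proof}
If $x_0\in W(\Fr_0)$, then Éloïse has a topologically-good strategy. Otherwise, let $\Test$ be a countable test set for $\Fr_0$. We define a strategy $\tau^*$ whose memory consists of an initial \emph{waiting} state and of disjoint copies of the memories of the strategies in $\Test$. In the waiting state, Abélard may play any action and keep waiting. He may also play any initial move of any $\tau\in\Test$, and then he follows $\tau$ forever.

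Let $\sigma$ be a strategy of Éloïse. It does not $\Test$-win from $x_0$. So there are an accessible pair $(v,m)$, an index $i$ and a strategy $\tau\in\Test$ such that $T(v,\sigma[m],\tau)$ has no $i$-settled node. The tree $T(v_0,\sigma,\tau^*)$ has a node with vertex $v$, memory state $m$ and Abélard still waiting. A son of this node in which he starts $\tau$ has no $i$-settled descendant. By Lemma~\ref{lem:crit} the set of losing branches is not meager. Hence $\tau^*$ is spoiling.

For the second claim we may assume that $P=D^*$, since unfolding the public states does not affect the game. Say that a frame is \emph{definable} if its set of common states is the product of $P$ with a finite set, and if its data are given by MSO formulas over the public tree, possibly with set parameters. A set of positions or of beliefs of such a frame is coded by a finite tuple of subsets of $P$.

The frame $\Fr_0$ is definable. If $\Fr$ is definable, then so is $\Fr[Z,i,F]$, with $Z$ and $F$ as additional parameters. Indeed, safe actions, steps, risky actions and successors are finite Boolean combinations of facts about a node and its sons. Given formulas for the sets $W(\Fr[Z,i,F])$, we can express that $F$ is $(Z,i)$-closed. Proposition~\ref{prop:frames}(2) then yields a formula for $W(\Fr)$. After $|Q||I|+1$ nestings the frame has no position, so this recursion stops and produces a formula for $W(\Fr_0)$.
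\end{proof}

\section{Games With Nature and Signals: Some Consequences}\label{sec:cons}

\subsection{Games Played on Finite Arenas}

\begin{theorem}\label{thm:finite}
Consider a finite Streett game of size $n$ in which Éloïse is better informed. The following statements are equivalent, for any choice of positive probabilities.
\begin{enumerate}
\item Éloïse has a topologically-good strategy.
\item She has a finite-memory strategy that wins almost surely against every finite-memory strategy of Abélard.
\item Abélard has no finite-memory strategy that wins with positive probability against every finite-memory strategy of Éloïse.
\end{enumerate}
Deciding them is \textsc{2ExpTime}-complete. More precisely, either a topologically-good strategy or a spoiling strategy can be computed in time $2^{2^{n^{O(1)}}}$, and the same bound holds for its memory. Hardness already holds for reachability.
\end{theorem}

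\begin{proof}
Let $\Pi_k$ and $H_k$ be the components of a frame obtained from $\Fr_0$ by $k$ nestings. We have
$$|H_k|\le 2^{(k+1)|Q|},\qquad |\Pi_{k+1}|=|\Pi_k|\cdot 2^{|H_k||Q|},\qquad k\le|Q||I|+1.$$
The sets $H_k$ are thus only singly exponential, and $|\Pi_k|$ is a product of polynomially many doubly exponential factors. So all these frames have size at most some $N=2^{2^{n^{O(1)}}}$.

By Proposition~\ref{prop:frames}(1), we can compute $W(\Fr)$ by computing the sets $Z_\gamma$ and $F_\alpha$. This takes at most $|I|(N+1)^2$ recursive calls, and additional time polynomial in $N$. In the same way, each level of nesting multiplies by at most a polynomial in $N$ the memory of the strategy of Lemma~\ref{lem:sound}, and the total memory of the test set. The overall bounds are $N^{O(|Q||I|)}=2^{2^{n^{O(1)}}}$.

Hence either Éloïse has a finite-memory topologically-good strategy, or the strategy $\tau^*$ of Theorem~\ref{thm:main} is spoiling and has finite memory. By Lemma~\ref{lem:restart}(2), all three statements hold in the first case, and all three fail in the second. The lower bound is Proposition~\ref{prop:hard} below.
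\end{proof}

In statement (2), the restriction on the memory of Abélard cannot be dropped. Without it the problem is undecidable even when Éloïse has a single action~\cite{BGB12}.

The next proposition adapts the lower bounds of~\cite{BGG17,GS09}. We give the reduction to make clear that Éloïse is better informed in it. A reachability condition is a Streett pair $(R,G)$ in which $R$ is the set of all vertices and $G$ is an absorbing target.

\begin{proposition}\label{prop:hard}
Deciding whether a better informed Éloïse has a topologically-good strategy in a finite reachability game is \textsc{2ExpTime}-hard.
\end{proposition}

\begin{proof}
Take an alternating Turing machine that always halts, and an input on which it uses $2^n$ cells. Acceptance is \textsc{2ExpTime}-hard~\cite{CKS81}.

Abélard publicly writes a computation, cell by cell. A cell is written as an $n$-bit address followed by a triple, which gives the contents of the cell and of its two neighbours. He chooses the existential transitions, and Éloïse announces the universal ones. She may also announce at any time that the computation restarts. An accepting configuration is repeated forever.

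The play moves to the target if Abélard writes a rejecting configuration. It also does so if he makes an error that an automaton of polynomial size detects: a wrong format, inconsistent consecutive triples, a wrong initial configuration, or a wrong first or last address. Two further checks are hidden from him.
\begin{itemize}
\item Nature may select one bit of an address and check the corresponding bit of the next address. A wrong increment leads to the target.
\item Éloïse may \emph{mark} a cell before it is written. The arena stores its triple, and one bit of its address together with the index of that bit. Nature selects the bit and does not show it to her. In the next configuration, she may \emph{point} at a cell that has just been written. If its address disagrees with the stored bit, the play moves to a losing sink. Otherwise, it moves to the target if the content of the cell is not the one dictated by the stored triple and the chosen transition. In all other cases the mark is erased, at the latest when that configuration ends.
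\end{itemize}
The arena has polynomial size, and Éloïse sees everything that Abélard sees.

Assume that the machine accepts, and let Abélard play an accepting strategy honestly. The target can only be reached if Éloïse points at a wrong address. As she does not know which bit is stored, the losing sink is then reachable as well. So none of her strategies is topologically good.

Assume that the machine rejects. Let Éloïse restart and mark at random, follow a rejecting strategy while the computation is correct, and point only at the address that she marked. She never reaches the losing sink. From any node she may restart once and then refrain from restarting. The next computation either is correct and rejects, or contains a first error. The hidden checks do not affect the view of Abélard, so some choice of them catches this error. The target is thus reachable from every node, and the strategy is topologically good.
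\end{proof}

\subsection{Games Played on Infinite Arenas}

Suppose that $P$ is the set of configurations of a deterministic collapsible pushdown automaton reading $D$, and that the label of a configuration depends only on its control state and its topmost symbol. This describes games with a pushdown, higher-order or collapsible stack in which the stack operations are public, and in which both players may be uncertain about a finite control $Q$. The public tree is then generated by a collapsible pushdown automaton, so its MSO theory is decidable~\cite{HMOS08,Ong06}. Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:cpda}
For collapsible pushdown games with a public stack, a better informed Éloïse and an $\omega$-regular condition, one can decide whether Éloïse has a topologically-good strategy or Abélard has a spoiling one.
\end{corollary}

These games combine an infinite arena, imperfect information on both sides and an arbitrary parity condition. In the probabilistic setting, pushdown arenas alone lead to undecidability~\cite{EY05}, and so does imperfect information with a co-Büchi condition~\cite{BGB12}.

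\subsection{Games With a Better Informed Abélard}

The opposite order of information yields to known automata techniques~\cite{KV99,CD14}. We record the result because it removes the assumption of~\cite{CS20} that Abélard does not play, in their model of imperfect information.

Say that Abélard is better informed if there is a map $d\mapsto c(d)$ such that $c=c(d)$ in every transition and $p\cdot d$ depends only on $p$ and $c(d)$. The public tree can then be taken over $C^*$.

\begin{proposition}\label{prop:abelard}
If Abélard is better informed, then the existence of a pure (resp.\ behavioural) topologically-good strategy is effectively expressible in MSO over the public tree.
\end{proposition}

\begin{proof}
Such a strategy $\sigma$ is a labelling of $C^*$ by actions (resp.\ non-empty sets of actions). It induces a labelling of $D^*$.

In Lemma~\ref{lem:restart}(1) we may assume that $\tau$ is behavioural. Indeed, replace $\tau$ by the strategy that allows, after a sequence $w$ of signals, every action that $\tau$ may play after $w$. The two outcome trees have the same sequences of transitions. So if the old tree has no $i$-settled node, neither has the new one.

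A behavioural $\tau$ is a labelling of $D^*$, and the subtree at a node of the outcome tree is determined by a word of $D^*$ and a hidden state. Hence being topologically good is an MSO property of the induced labelling of $D^*$. Take a tree automaton for this property and replace each direction $d$ by $c(d)$. This is the narrowing of~\cite{KV99}. It gives an alternating automaton over $C^*$ that accepts exactly the topologically-good strategies. Translate it back into MSO and quantify over $\sigma$.
\end{proof}

\section{Games With a Better Informed Éloïse: Pure Strategies}\label{sec:pure}

The strategy of Lemma~\ref{lem:sound} can toss a coin in every round. A pure strategy can only use the branching that Nature supplies. We show that deciding whether this supply is sufficient is impossible. The proof counts the plays that Abélard cannot distinguish, as in~\cite{CD12}. It represents each counter by two quantities that move in opposite directions, a device used for energy games in~\cite{DDGRT10}.

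Éloïse is \emph{perfectly informed} if her signal reveals the new vertex and the signal of Abélard. A co-Büchi condition is a single pair $(R,\emptyset)$.

\begin{theorem}\label{thm:pure}
For finite co-Büchi games with a perfectly informed Éloïse, no algorithm separates the following two cases.
\begin{enumerate}
\item Éloïse has a pure finite-memory strategy that is topologically good.
\item Against every pure strategy of Éloïse, Abélard has a pure strategy for which all plays are losing.
\end{enumerate}
\end{theorem}

\begin{proof}
We start from a deterministic two-counter machine whose counters are initially zero. Its instructions are increments, tests (which branch on zero and otherwise decrement), and two final instructions \textsf{accept} and \textsf{reject}. No algorithm separates the machines that reach \textsf{accept} from those that reach \textsf{reject}.

\medskip\noindent\emph{The game.} A play consists of \emph{refills} and \emph{simulations}, and begins with a refill. The set $R$ consists of the vertices of the refills. There is also an absorbing vertex $\top\notin R$. Abélard sees only his own actions and the announcements of Éloïse.

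In each round of a refill, Éloïse announces ``more'' or ``stop''. After ``more'', Nature draws a bit and shows it to her. After ``stop'', the play is \emph{live} and a simulation starts.

At the start of a simulation, Nature gives a live play one of the four \emph{tags} $(j,+)$, $(j,-)$, with $j\in\{1,2\}$. Other plays get no tag. The instructions of the machine are then executed from the beginning, and Éloïse announces the result of each test. At \textsf{accept}, nothing happens any more. At \textsf{reject}, counter $1$ is decremented again and again.

The arena does not store the counters. Let $e_j$ be the net change of counter $j$ in the current simulation, and let $e_r=\pm e_j$ for the tag $r=(j,\pm)$. Each change of a counter increases $e_r$ by one for one tag, and decreases it by one for another. It takes one round, in which both players choose a bit.
\begin{itemize}
\item If the play carries the tag that increases, then Nature draws a bit and shows it to Éloïse.
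\item If it carries the tag that decreases, then the tag is erased unless the two players chose the same bit.
\end{itemize}

After each instruction, and after each decrement at \textsf{reject}, Abélard may \emph{select} a tag. He may always select $(j,+)$. He may select $(j,-)$ only if Éloïse has just announced that counter $j$ is zero. Having selected $r$, he has two options.
\begin{itemize}
\item He \emph{restarts}. A new simulation begins, and the play is live if and only if it carried $r$.
\item He \emph{bets}. The play moves to $\top$ if it carries $r$, and to a new refill otherwise.
\end{itemize}

\medskip\noindent\emph{Assume that the machine rejects.} Fix a pure strategy of Éloïse. Only finitely many nodes share any given view, and Abélard can count them. Let $N$ be the number of live nodes that had his view at the start of the current simulation.

At each change of a counter, he considers the nodes that have his view and carry the decreasing tag. He plays a bit that Éloïse chooses in at most half of them. Her announcements only divide the nodes among several views. So at all times, at most $N2^{e_r}$ nodes have his view and carry the tag $r$.

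He waits for the first false announcement or, if there is none, until $e_1=-1$ at \textsf{reject}. At that moment he can select a tag $r$ with $e_r\le-1$. This tag is $(j,-)$ after a false ``zero'' on counter $j$, it is $(j,+)$ after a false ``non-zero'', and it is $(1,+)$ at \textsf{reject}. He bets if no node with his view carries $r$. Otherwise he restarts, and the new value of $N$ is at most half the old one. So he bets after finitely many restarts, and a bet never leads to $\top$. Every play therefore visits $R$ infinitely often.

\medskip\noindent\emph{Assume that the machine accepts.} Let $k\geq 1$ bound the counters along its run. Éloïse always announces the truth. In each refill she asks for $k$ bits and stores them on a new stack. While the play has a tag, she pushes the bits that Nature shows her. When her tag decreases, she pops a bit and plays it. At a restart she keeps the bottom $k$ bits.

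With tag $r$, the stack has height $k+e_r$, which lies between $0$ and $2k$. Any tag that Abélard may select has $e_r\ge0$. So this strategy is well defined, pure and of finite memory.

Fix a strategy of Abélard, a node $u$ at which a refill begins, and a path from $u$ to the next bet. The announcements of Éloïse do not depend on the choices of Nature. At every point of a simulation along this path, the following holds: for each tag $r$ and each word $w\in\{0,1\}^{k+e_r}$, some descendant of $u$ with the current view has tag $r$ and stack $w$. This is true after the refill. It is preserved by a push, because Nature may draw either bit. It is preserved by a pop, because one can choose the stack whose top is the bit of Abélard. It is preserved by a restart, because the selected tag has $e_r\geq0$.

In particular, some descendant of $u$ with the view of the bet carries the selected tag, and so $\top$ is reachable from $u$.

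Suppose that some node has no settled descendant. Then $R$ is reachable from all its descendants, and each refill is finite. So below this node we find the beginning of a refill followed by a bet. Hence $\top$ is reachable from it. But a node with vertex $\top$ is settled, a contradiction. By Lemma~\ref{lem:crit} the strategy is topologically good.
\end{proof}

The theorem also applies to the three-player games of Chatterjee and Doyen~\cite{CD14}. There one asks for a pure strategy of Éloïse such that, against each pure strategy of Abélard, \emph{some} play is winning. This is true in case (1) and false in case (2). So their problem with a perfectly informed first player, which they prove decidable for safety and reachability, is undecidable for co-Büchi conditions.

\section{Conclusion and Perspectives}\label{sec:concl}

The topological semantics of~\cite{CS20} remains decidable when Abélard takes part in the game and both players have imperfect information, in the cases listed below. The positive entries hold for all $\omega$-regular conditions, on finite arenas and on collapsible pushdown arenas with a public stack.

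\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{3.9cm}p{4.3cm}p{5.9cm}}
\toprule
 & Pure strategies & Randomised strategies\\
\midrule
Éloïse better informed & Undecidable\newline (Theorem~\ref{thm:pure}) & Determined and decidable;\newline \textsc{2ExpTime}-complete if finite\newline (Theorems~\ref{thm:main} and~\ref{thm:finite})\\
Abélard better informed & Decidable\newline (Proposition~\ref{prop:abelard}) & Decidable for behavioural strategies\newline (Proposition~\ref{prop:abelard})\\
\bottomrule
\end{tabular}
\end{center}

We do not know what happens when Abélard sees all the signals of Éloïse but she may update her memory at random. She may then be unable to tell that a promise has lapsed, and our bound on the nesting of promises fails. The exact complexity of Corollary~\ref{cor:cpda} also remains to be determined, already for ordinary pushdown arenas.

\end{document}
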